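\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[neveradjust]{paralist}
\usepackage[a4paper,total={15cm,23cm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{cor1}[thm1]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\def\tA{\widetilde{\mathsf{A}}_2}
\def\tC{\widetilde{\mathsf{C}}_2}
\def\tG{\widetilde{\mathsf{G}}_2}
\def\sx{\mathsf{x}}
\def\cL{\mathcal{L}}
\def\ph{\varphi}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\dist}{dist}

\title{Opposition and mixed identities in affine buildings\\ of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that torsion-free, type preserving cocompact lattices of affine buildings of type $\tA$, $\tC$ and $\tG$, including the exotic buildings, are mixed identity free with an optimal linear bound. This confirms an expectation of Le Bars, Leibtag and Vigdorovich. The main step is an exponential bound on the measure of the set of chambers at infinity that a hyperbolic automorphism almost fails to map to opposite chambers.
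\end{abstract}

\section*{Introduction}

A collineation of a generalised polygon is \textit{domestic} when no chamber is opposite its image. In polygons of even diameter, a failure to send points to opposite points is explained by fixed elements. By \cite{TTVM,PTM}, if no point of a generalised $n$-gon is opposite its image, then every point is within distance $n/2-1$ of a fixed element. In this paper we prove a quantitative form of this principle for the polygon at infinity of an affine building, and apply it to lattices.

A \textit{mixed identity} of a group $\Gamma$ is a nontrivial reduced word
$$W=\gamma_0\sx^{k_1}\gamma_1\cdots\sx^{k_m}\gamma_m\in\Gamma*\langle\sx\rangle$$
with $W(\gamma)=1$ for all $\gamma\in\Gamma$. The $\gamma_i$ are the \textit{coefficients} of $W$. If $\Gamma$ is finitely generated and has no mixed identity, one asks how short an element $\gamma$ with $W(\gamma)\neq1$ can be~\cite{Br}. Sharp bounds are known for classes of linear groups \cite{Vig,AG} and for acylindrically hyperbolic groups~\cite{BS}.

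Affine buildings of dimension two need not come from algebraic groups. Their lattices can be non-linear~\cite{BCL}, and even simple~\cite{TW}. Le Bars, Leibtag and Vigdorovich \cite[Theorem~1.1]{LLV} recently showed that type preserving cocompact lattices have no mixed identity in type $\tA$, and in type $\tC$ if they act freely. Their key result is that a hyperbolic automorphism maps a dense set of chambers at infinity to opposite chambers. They expect a quantitative version of their theorem to hold, noting that the methods for linear groups are unavailable \cite[\S1.1]{LLV}. They also leave type $\tG$ open, even qualitatively.

We settle both questions. Throughout, $X$ is a thick, locally finite building of type $\tA$, $\tC$ or $\tG$, and all automorphisms are type preserving.

\begin{thm1}\label{thm:main}
Let $\Gamma$ be a cocompact lattice of $X$ with a fixed finite generating set. If $X$ has type $\tC$ or $\tG$, assume that $\Gamma$ is torsion-free. There is a constant $K$ such that for each $R\geq1$ there is an element $\gamma\in\Gamma$ of word length at most $KR$ with
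$$W(\gamma)\neq1$$
for every nontrivial $W\in\Gamma*\langle\sx\rangle$ whose coefficients have word length at most~$R$.
\end{thm1}

There is no restriction on the number of syllables of $W$ or on its exponents. The linear bound is optimal, because the word $\sx\gamma^{-1}$ forces $\gamma$ to have length greater than~$R$.

To state the geometric result, fix a special vertex $o$ of $X$, write $|\theta|=d(o,\theta o)$, and let $\nu$ be the harmonic measure on the chambers at infinity. Let $G(C,D)\in[0,\infty]$ be the Gromov product at $o$ of two such chambers (see Section~\ref{sec:opp}). It is finite precisely when $C$ and $D$ are opposite.

\begin{thm1}\label{thm:decay}
There are constants $c,K>0$, depending only on $X$, such that
$$\nu\{C\mid G(C,\theta C)\geq t\}\leq Ke^{K|\theta|-ct}$$
for all $t\geq0$ and all hyperbolic automorphisms $\theta$. If $\Gamma$ is a cocompact lattice in type $\tA$, the same holds for all $\theta\in\Gamma\setminus\{1\}$, with constants depending on~$\Gamma$.
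\end{thm1}

These theorems have the following consequences.

\begin{cor1}\label{cor:main}
Let $\Gamma$ be as in Theorem~\ref{thm:main}.
\begin{compactenum}[$(1)$]
\item Each hyperbolic automorphism of $X$ maps an open, dense and conull set of chambers at infinity to opposite chambers.
\item For each $R\geq1$ there is a retraction $\Gamma*\langle\sx\rangle\to\Gamma$ that is injective on the ball of radius $R$ and maps it into a ball of radius $O(R^2)$. Thus $\Gamma$ is a selfless group in the sense of~\cite{AGKP}.
\item The group $\Gamma$ has no mixed identity, and $C^*_r(\Gamma)$ is selfless. In particular this holds in type~$\tG$.
\end{compactenum}
\end{cor1}

Section~\ref{sec:background} sets up the calculus of approximate incidence that we use at infinity. In Section~\ref{sec:fixed} we show that few vertices lie near an almost fixed vertex. Sections~\ref{sec:unbalanced} and~\ref{sec:hex} deal with the other ways in which a vertex can almost fail to be opposite its image. The theorems are proved in Section~\ref{sec:main}, where the passage from opposition to ping-pong follows the general strategy of~\cite{LLV}.

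\section{Background and definitions}\label{sec:background}

In this section we recall the geometry of $X$ and of its polygon at infinity, and record the properties of harmonic measure that we need. General references are \cite{AB,BH,Par}.

\begin{convention}\label{conv}
The letters $K$ and $c$ denote large and small positive constants that may change from line to line. They depend only on $X$, and on $\Gamma$ when a lattice is present.
\end{convention}

\subsection{The polygon at infinity}\label{sec:polygon}

Give $X$ its CAT(0) metric $d$ and its complete apartment system. The building at infinity $\Delta$ is a thick generalised $n$-gon, with $n\in\{3,4,6\}$. Put $\ph=\pi/n$. We regard $\Delta$ as a graph with distance $\dist$, and write $N(v)$ for the set of neighbours of a vertex~$v$. A \textit{path} is a walk without backtracking.

Let $\rho_v$ be the unit speed ray from $o$ to $v$, and let $b_v$ be the Busemann function of $v$, with $b_v(o)=0$ and $b_v(\rho_v(t))=-t$. Let $Q(z,C)$ be the sector from $z\in X$ to a chamber $C$ of $\Delta$. We use the following standard facts.

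\medskip
\begin{compactenum}[(B1)]
\item The directions at $z\in X$ form a (possibly non-thick) generalised $n$-gon, onto which $\Delta$ maps preserving types. The derivative of $b_v$ in a direction $\eta$ is $-\cos\angle_z(\eta,v)$. The angle between two vertex directions is a multiple of $\ph$, and is an even multiple exactly when they have the same type.
\item A sector germ lies in an apartment with any given point of $X$, or with any given chamber of $\Delta$. Two sectors at $z$ with opposite germs lie in a common apartment.
\item If two sectors at $z$ contain a point $z'$, then they share the parallelogram with diagonal $[z,z']$ and sides parallel to their walls.
\end{compactenum}
\medskip

Since $b_a$ is convex along $\rho_v$, with limiting slope $-\cos(\dist(a,v)\ph)$, we have
\begin{equation}\label{eq:slope}
b_a(\rho_v(t))\leq-t\cos(\dist(a,v)\ph).
\end{equation}

Let $T_v$ be the panel tree of $v$, whose set of ends is $N(v)$. Let $\pi_v:X\to T_v$ be the projection and put $o_v=\pi_v(o)$. For $a\in N(v)$ let $\beta_{v,a}$ be the Busemann function of $a$ on $T_v$ that vanishes at $o_v$. Then
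\begin{equation}\label{eq:tree}
b_a=\cos\ph\cdot b_v+\sin\ph\cdot\beta_{v,a}\circ\pi_v .
\end{equation}
If $v$ and $w$ are opposite, the union $P(v,w)$ of the lines from $v$ to $w$ is the set where $b_v+b_w$ is minimal. It is a product of a tree with a line, and it identifies $T_v$ with~$T_w$. On the ends this identification is the \textit{perspectivity} $N(v)\to N(w)$.

Let $\delta(v,v')$ be the length of the common part of $\rho_v$ and $\rho_{v'}$. We have the ultrametric inequality $\delta(v,v'')\geq\min\{\delta(v,v'),\delta(v',v'')\}$. By (B3), if $a,a'\in N(v)$ then $\sin\ph\cdot\delta(a,a')$ is the Gromov product of $a$ and $a'$ at $o_v$. Hence, for each automorphism $\theta$,
\begin{equation}\label{eq:lip}
|\delta(\theta a,\theta a')-\delta(a,a')|\leq2|\theta|\qquad\text{for }a,a'\in N(v).
\end{equation}

\subsection{Measuring opposition}\label{sec:opp}

\begin{lemma}\label{lem:angle}
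Let $z$ lie on a ray issuing from $p$, and suppose that $d(p,q)\leq d(p,z)/K$.
\begin{compactenum}[$(1)$]
\item If the ray points to a vertex $v$, then some apartment contains $q$, $v$ and the germ of $[z,p]$. The numbers $b_v(q)-b_v(p)$ and $d(\pi_vq,\pi_vp)$ depend only on $p$, $q$ and $z$.
\item If the ray points to the interior of a chamber $C$, then $z\in Q(q,C)$. Here $K$ depends on the angles between the ray and the vertices of~$C$.
\end{compactenum}
\end{lemma}

\begin{proof}
The angle $\alpha=\angle_z(p,q)$ is at most $\arcsin(1/K)$, so the directions from $z$ to $p$ and to $q$ lie in one sector germ. In (2) this germ is opposite the germ of $Q(z,C)$. In (1) it is opposite the germ of $Q(z,C)$ for some $C$ containing $v$. By (B2), $q$ and $Q(z,C)$ lie in an apartment, and (2) follows. In case (1) we read off in this apartment that $b_v(q)-b_v(z)=d(q,z)\cos\alpha$ and $d(\pi_vq,\pi_vz)=d(q,z)\sin\alpha$, and we have $\pi_vz=\pi_vp$.
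\end{proof}

\begin{lemma}\label{lem:approx}
Let $v,v'$ be vertices of $\Delta$.
\begin{compactenum}[$(1)$]
\item If $\delta(v,v')\geq Kt$ then $b_v=b_{v'}$ on the ball $B(o,t)$. Conversely, this equality implies $\delta(v,v')\geq t$.
\item $\delta(\theta v,\theta v')\geq c\,\delta(v,v')-|\theta|$ for each automorphism $\theta$.
\item For each $a\in N(v)$ there is $a'\in N(v')$ with $\delta(a,a')\geq c\,\delta(v,v')$.
\end{compactenum}
\end{lemma}

\begin{proof}
The first claim in (1) is Lemma~\ref{lem:angle}(1). The converse holds because $\rho_v(t)$ is the unique minimum of $b_v$ on $B(o,t)$. Part (2) follows from (1).

For (3), let $\delta(v,v')\geq Kt$ and $q=\rho_a(t)$. By Lemma~\ref{lem:angle}(1), $b_{v'}(q)=-t\cos\ph$ and $d(o_{v'},\pi_{v'}q)=t\sin\ph$. Extend $[o_{v'},\pi_{v'}q]$ to an end $a'$ of $T_{v'}$. Then $b_{a'}(q)=-t$ by~\eqref{eq:tree}, so $q=\rho_{a'}(t)$.
\end{proof}

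For vertices $v,w$ of opposite types (equal types if $n$ is even), put
$$G(v,w)=-\tfrac12\inf_X(b_v+b_w).$$
This is finite exactly when $v$ and $w$ are opposite. For chambers $C,D$, let $G(C,D)$ be the sum of $G$ over the two pairs of vertices of opposite types. If $C$ and $D$ are opposite, let $A(C,D)$ be the apartment containing them. An automorphism $\theta$ changes $G$ by at most $2|\theta|$.

The \textit{corners} of a walk $v_0,\ldots,v_j$ are the numbers $\delta_i=\delta(v_{i-1},v_{i+1})$ for $0<i<j$. The sine formula below is a form of the relation that defines polygons with valuation~\cite{SVM}.

\begin{lemma}\label{lem:G}
\begin{compactenum}[$(1)$]
\item If $v,w$ are opposite then $d(o,P(v,w))\leq KG(v,w)$. Likewise $d(o,A(C,D))\leq KG(C,D)$ for opposite chambers $C,D$.
\item If $\delta(v,v'),\delta(w,w')\geq K(G(v,w)+1)$ then $G(v',w')=G(v,w)$.
\item For each walk $v_0,\ldots,v_n$ we have $G(v_0,v_n)=\sin\ph\sum_i\delta_i\sin i\ph$.
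\item If this walk is a path, put $S=\sum_i\delta_i\cos i\ph$. Then on $P(v_0,v_n)$ we have
$$\beta_{v_0,v_1}\circ\pi_{v_0}-\beta_{v_n,v_{n-1}}\circ\pi_{v_n}=2S\sin\ph .$$
\end{compactenum}
\end{lemma}

\begin{proof}
(1) At a point $z\notin P(v,w)$ we have $\angle_z(v,w)\leq\pi-\ph$, so $b_v+b_w$ decreases in some direction at rate at least $2\sin(\ph/2)$. Hence a minimum $z$ of $b_v+b_w+\sin(\ph/2)\,d(o,\cdot)$ lies in $P(v,w)$, and $\sin(\ph/2)\,d(o,z)\leq2G(v,w)$. For chambers, use their barycentres in place of $v$ and~$w$.

(2) By (1) and Lemma~\ref{lem:approx}(1), the convex function $b_{v'}+b_{w'}$ agrees with $b_v+b_w$ near a minimum of the latter.

(3), (4) If the walk backtracks, both sides of (3) are infinite. Otherwise it lies in an apartment, and on that apartment~\eqref{eq:tree} gives
$$b_{v_{i-1}}+b_{v_{i+1}}-2\cos\ph\cdot b_{v_i}=-2\delta_i\sin^2\ph\qquad(0<i<n).$$
Multiplying by $\sin i\ph$ and summing gives (3). Multiplying by $\cos i\ph$ and summing gives (4) on the apartment. The left side of (4) is constant on $P(v_0,v_n)$, being a difference of two Busemann functions of the same end of a tree.
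\end{proof}

\subsection{Harmonic measure}\label{sec:measure}

For each dominant coweight $\lambda$, the harmonic measure $\nu$ makes the vertex of $Q(o,C)$ at position $\lambda$ uniformly distributed among the vertices at vector distance $\lambda$ from $o$. Changing the base vertex to $o'$ changes $\nu$ by a density at most $Ke^{Kd(o,o')}$ (see~\cite{Pk}). We also write $\nu$ for the images of $\nu$ on the two types of vertices. The sets that we measure are analytic, hence measurable.

We use the disintegration of harmonic measure (see \cite{RT}, and \cite{BCL} in type $\tA$): conditioned on one vertex $v$ of a $\nu$-random chamber, the other vertex has law $\nu_v$, the harmonic measure on the ends of $T_v$ seen from $o_v$. The trees $T_v$ are semi-homogeneous, so there is $\kappa>0$, depending only on the type of $v$, with
\begin{equation}\label{eq:ahlfors}
K^{-1}e^{-\kappa t}\leq\nu_v\{a'\mid\delta(a,a')\geq t\}\leq Ke^{-\kappa t}\qquad(a\in N(v),\ t\geq0).
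\end{equation}
We call the set in~\eqref{eq:ahlfors} a \textit{ball of depth} $t$. By Lemma~\ref{lem:G}(1) the points $o_v$ and $o_w$ are at distance at most $KG(v,w)$ under the identification $T_v=T_w$. Hence the perspectivity sends $\nu_v$ to a measure bounded by $Ke^{KG(v,w)}\nu_w$.

\begin{lemma}\label{lem:generic}
For each chamber $D$ we have $\nu\{C\mid G(C,D)\geq t\}\leq Ke^{-ct}$. Consequently $\nu\{v\mid G(v,w)\geq t\}\leq Ke^{-ct}$ for each vertex $w$.
\end{lemma}

\begin{proof}
Fix a regular dominant $\lambda$ in the coroot lattice, and let $z_j$ be the vertex of $Q(o,C)$ at position $j\lambda$. Given $z_1,\ldots,z_j$, the germ of $Q(z_j,C)$ is determined by $z_{j+1}$, and is uniform among the germs opposite the one containing $[z_j,o]$. In a thick polygon any two chambers have a common opposite. So with conditional probability at least $c$, this germ is opposite the germ of $Q(z_j,D)$. In that case $z_j\in A(C,D)$ by (B2), and $G(C,D)\leq Kj$.
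\end{proof}

\section{Opposition at infinity}\label{sec:bulk}

Fix an automorphism $\theta$ and put $R=|\theta|+1$. A family of sets $E_t$ is \textit{rare} if
$$\nu(E_t)\leq Ke^{KR-ct}\qquad\text{for all }t\geq0.$$
To prove that a family is rare we may assume that $t$ exceeds any fixed multiple of~$R$. We shall use an intermediate scale $s=\varepsilon t$, where $\varepsilon>0$ is a sufficiently small constant. Thus we may assume $R\ll s\ll t$, where the ratios exceed any constants that occur.

\subsection{Almost fixed vertices}\label{sec:fixed}

Recall that $\theta$ is \textit{hyperbolic} if it fixes no point of $X$. It then has axes, whose union $\Min(\theta)$ is the set where its displacement is minimal. Estimates of the following kind are studied in~\cite{Rou}. We include a proof, since we need a constant independent of~$\theta$.

\begin{lemma}\label{lem:min}
If $\theta$ is hyperbolic then $d(z,\Min(\theta))\leq Kd(z,\theta z)$ for all $z\in X$.
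\end{lemma}

\begin{proof}
Let $\tau$ be the translation length of $\theta$ and let $\xi$ be the attracting end of an axis.

Suppose that $\xi$ is interior to a chamber $C$. Let $y$ be the point at distance $Kd(z,\theta z)$ on the ray from $z$ to the barycentre of $C$. By Lemma~\ref{lem:angle}(2), both $y$ and $\theta y$ lie in $Q(\theta z,C)$. So $\theta$ maps $Q(y,C)$ to $Q(\theta y,C)$ by a translation inside this sector. On a subsector this is the translation induced on the invariant apartment. Thus $d(y,\theta y)=\tau$.

Suppose that $\xi$ is a vertex $w$. Then $\theta$ fixes a point of $T_w$ within $d(z,\theta z)/2$ of $\pi_wz$. After moving $z$ by at most $d(z,\theta z)$ we may assume that $\pi_wz=\pi_w\theta z$. Let $y\in[z,w)$ be at distance $Kd(z,\theta z)$ from $z$. By Lemma~\ref{lem:angle}(1), $y$ lies on the ray $[\theta z,w)$, as does $\theta y$. Thus $d(y,\theta y)=|b_w(y)-b_w(\theta y)|=\tau$.
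\end{proof}

Let $F_t$ be the set of vertices $l$, of a given type, for which there is a vertex $v$ with
$$\dist(l,v)\leq n/2-1\quad\text{and}\quad\delta(v,\theta v)\geq t.$$

\begin{prop}\label{prop:fixed}
If $\theta$ is hyperbolic then $F_t$ is rare.
\end{prop}

\begin{proof}
Choose opposite vertices $w,w'$ of the smallest simplices containing the two ends of an axis. Then $\Min(\theta)\subseteq P=P(w,w')$. By Lemma~\ref{lem:min} there is $p\in P$ with $d(o,p)\leq KR$.

Let $\{x,l\}$ be a chamber with $l\in F_t$, and let $v$ be as above. The point $\rho_v(t)=\rho_{\theta v}(t)$ is moved at most $R$ by $\theta$, so it is within $KR$ of a point $z\in P$. By~\eqref{eq:slope},
\begin{equation}\label{eq:z}
b_l(z)\leq-t\sin\ph+KR,\qquad b_x(z)\leq KR,\qquad b_w(z)+b_{w'}(z)\leq0.
\end{equation}
By Lemma~\ref{lem:generic} we may discard a rare set of chambers and assume that $G\leq s$ for each pair of opposite types consisting of one of $x,l$ and one of $w,w'$. Then $b_w(z),b_{w'}(z)\geq-Ks$. If the type of $l$ is opposite that of $w$ or $w'$, then one of these two numbers is at least $t\sin\ph-Ks$, contradicting~\eqref{eq:z}. Thus $n$ is even, $x,w,w'$ have the same type, and $|b_w(z)|\leq Ks$.

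Consider the path $x,l,\ldots,k,w$ of length $n$. Its corners are at most $Ks$. Choose $a\in N(w)$ such that $\pi_wz$ lies on the line of $T_w$ from $k$ to $a$. Lemma~\ref{lem:G}(3) and~\eqref{eq:tree} give
\begin{align*}
b_l(z)+b_a(z)&\geq-2G(l,a)\geq-2\delta(k,a)\sin^2\ph-Ks,\\
b_a(z)&=\cos\ph\cdot b_w(z)-\sin\ph\cdot\beta_{w,k}(\pi_wz)-2\delta(k,a)\sin^2\ph .
\end{align*}
Together with~\eqref{eq:z} this yields $\beta_{w,k}(\pi_wz)\leq-t+Ks$.

Let $w,k,y(k),\ldots,w'$ be the path of length $n$ from $w$ to $w'$ through $k$. On the product $P$, the function $b_{y(k)}$ differs from $\cos2\ph\cdot b_w+\sin2\ph\cdot\beta_{w,k}\circ\pi_w$ by a constant. Evaluating at $p$ bounds this constant by $KR$. Hence $b_{y(k)}(z)\leq-t\sin2\ph+Ks$, and so $G(x,y(k))\geq t/4$.

By Lemma~\ref{lem:generic}, the set of pairs $(x,k)$ with this last property has $\nu\times\nu_w$-measure at most $Ke^{-ct}$. For fixed $x$ with $G(x,w)\leq s$, the perspectivity $l\mapsto k$ distorts measure by at most $Ke^{Ks}$. So the remaining chambers have measure at most $Ke^{Ks-ct}$.
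\end{proof}

\begin{lemma}\label{lem:torsion}
Let $\Gamma$ be a cocompact lattice in type $\tA$, and let $\theta\in\Gamma\setminus\{1\}$ fix a point of $X$. Then $F_t$ is rare, with constants depending only on $\Gamma$.
\end{lemma}

\begin{proof}
Here $F_t=\{l\mid\delta(l,\theta l)\geq t\}$. The order of $\theta$ is bounded, so $\theta$ fixes a vertex $o'$ with $d(o,o')\leq KR$. Let $l\in F_t$. The point at time $t$ of the ray $[o',l)$ is moved at most $KR$. Once this ray leaves the fixed set it makes an angle $2\pi/3$ with its image. Hence it is fixed up to time $t-KR$.

There is an integer $L$ such that no nontrivial element of $\Gamma$ fixes an oriented edge together with all its geodesic continuations by $L$ edges. Otherwise, by cocompactness and finiteness of stabilisers, some nontrivial element fixes a nonempty open set $U$ of points (or lines) of~$\Delta$. A line meeting $U$ does so in at least two points, and so is fixed. Every point is on two such lines. So the element is trivial, a contradiction.

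For the harmonic measure based at $o'$, the ray $[o',l)$ is a geodesic edge path with uniformly chosen continuations. It is therefore fixed up to time $t-KR$ with probability at most $Ke^{KR-ct}$. Changing the base vertex back to $o$ costs a factor $Ke^{KR}$.
\end{proof}

\subsection{Unbalanced chambers}\label{sec:unbalanced}

In this section $n\in\{4,6\}$. For $\sigma\geq R$, call a chamber $(x,l)$ \textit{$(\sigma,T)$-unbalanced} if there is a path $x=v_0,\,l=v_1,\ldots,v_n$ with all corners at most $\sigma$ such that
$$\delta(v_n,\theta x)\geq T,\qquad\delta(v_{n-1},\theta l)\geq T,\qquad S=\textstyle\sum_i\delta_i\cos i\ph\geq R.$$

\begin{lemma}\label{lem:unbalanced}
The set of $(\sigma,T)$-unbalanced chambers has measure at most $Ke^{K\sigma-cT}$.
\end{lemma}

\begin{proof}
We may assume that $T\geq K\sigma$. Let $(x,l)$ be unbalanced. On $B(o,cT)$ we have $b_{v_n}=b_{\theta x}$ and $b_{v_{n-1}}=b_{\theta l}$. By Lemma~\ref{lem:G}, $x$ is opposite $\theta x$, and $P(x,\theta x)$ agrees with $P(x,v_n)$ in this ball and passes within $K\sigma$ of~$o$. Define an isometry $\psi$ of $T_x$ by
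$$\psi(\pi_xz)=\pi_x(\theta^{-1}z)\qquad\text{for }z\in P(x,\theta x).$$
It depends only on $x$, and $d(o_x,\psi o_x)\leq K\sigma$.

The functions $\beta_{\theta x,\theta l}\circ\pi_{\theta x}$ and $\beta_{x,l}\circ\pi_x\circ\theta^{-1}$ differ by a constant of size at most $|\theta|$. So by~\eqref{eq:tree} and Lemma~\ref{lem:G}(4), the function $\beta_{x,l}-\beta_{x,l}\circ\psi$ is constant on the ball of radius $cT$ about $o_x$. This constant is at least $2S\sin\ph-|\theta|>0$.

Thus the rays from $o_x$ to $l$ and to $\psi^{-1}l$ agree for a length $cT$. Beyond distance $K\sigma$ from $o_x$, the isometry $\psi$ translates their common part along the ray by a nonzero amount, at most $K\sigma$. So $\psi$ is hyperbolic, and the ray to $l$ follows its axis from distance $K\sigma$ to distance $cT-K\sigma$. For fixed $x$ this confines $l$ to two balls of depth $cT-K\sigma$, and~\eqref{eq:ahlfors} applies.
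\end{proof}

Call a vertex $v$ \textit{$(j,t)$-displaced} if there is a walk of length $j$ from $v$ to a vertex $v'$ with $\delta(v',\theta v)\geq t$. In this situation, say that $a\in N(v)$ and $a'\in N(v')$ \textit{correspond} if $\delta(a',\theta a)\geq ct$. By Lemma~\ref{lem:approx}(3), each neighbour of $v$ or of $v'$ corresponds to some neighbour of the other. By~\eqref{eq:lip} and the ultrametric inequality, if $a,b$ correspond to $a',b'$ then
\begin{equation}\label{eq:corr}
\delta(a',b')\leq\delta(a,b)+2R\qquad\text{provided that }\delta(a,b)\leq s.
\end{equation}

If the walk has a corner $\delta(v_{i-1},v_{i+1})\geq s$, we can use Lemma~\ref{lem:approx}(3) to copy the rest of the walk, starting from $v_{i-1}$ in place of $v_{i+1}$. Then $v$ is $(j-2,cs)$-displaced. We call this \textit{shortening} the walk. By Lemma~\ref{lem:G}(3) and shortening,
\begin{equation}\label{eq:short}
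\text{if $G(v,\theta v)\geq t$ then $v$ is $(n-2,ct)$-displaced.}
\end{equation}

\begin{prop}\label{prop:first}
Outside a rare set, each $(n-2,t)$-displaced vertex is $(n-4,ct)$-displaced or has an $(n-4,ct)$-displaced neighbour.
\end{prop}

\begin{proof}
Let $l=v_1,\,y=v_2,\ldots,v_{n-1}$ be a walk with $\delta(v_{n-1},\theta l)\geq t$, and let $y^-\in N(l)$ correspond to $v_{n-2}$. If some corner is at least $s$, shortening shows that $l$ is $(n-4,cs)$-displaced. If $\delta(y,y^-)\geq s$ then $\delta(v_{n-2},\theta y)\geq s/2$ by~\eqref{eq:lip}, so $y$ is $(n-4,s/2)$-displaced.

Let $\cL$ be the set of vertices $l$ having a walk for which neither happens. For $l\in\cL$, choose $x=v_0\in N(l)$ with $20s\leq\delta(x,y)\leq21s$. By~\eqref{eq:ahlfors} these $x$ form a set of $\nu_l$-measure at least $e^{-Ks}$. Let $v_n\in N(v_{n-1})$ correspond to $x$. Since $\delta(x,y^-)=\delta(y,y^-)<s$, we have $\delta_{n-1}\leq2s$ by~\eqref{eq:corr}. Thus
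$$S\geq20s\cos\ph-2(n-2)s\geq s,$$
and $(x,l)$ is $(21s,ct)$-unbalanced. Lemma~\ref{lem:unbalanced} gives $\nu(\cL)\leq Ke^{Ks-ct}$.
\end{proof}

\subsection{Hexagons}\label{sec:hex}

Now let $n=6$. One further case remains, namely a vertex $l$ with a neighbour $y$ that is almost at distance~$2$ from its image. The chambers on $l$ need not be unbalanced. We shall replace $l$ by another neighbour of $y$, in such a way that little measure is lost. This needs the exact constants in the following lemma.

\begin{lemma}\label{lem:sharp}
Let $n=6$.
\begin{compactenum}[$(1)$]
\item If $G(a,k)\geq\frac12r\cos\ph$ for all $a\in N(y)$, then $b_k(\rho_y(r))\leq0$.
\item Suppose that $b_k(\rho_l(\tau))\geq\tau/2-E$ for all $\tau\geq0$, where $k$ and $l$ have the same type and $E\geq0$. If $y,y'\in N(l)$ satisfy $b_k(\rho_y(t)),\,b_k(\rho_{y'}(t))\leq E$, then $\delta(y,y')\geq t-KE$.
\end{compactenum}
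\end{lemma}

\begin{proof}
(1) If $\dist(y,k)\leq3$, use~\eqref{eq:slope}. Otherwise let $y,a_0,\ldots,k$ be the path of length $5$, and choose $a\in N(y)$ with $\delta(a,a_0)=0$. The apartment containing $a,y,a_0,\ldots,k$ contains a tail of $\rho_y$. So for large $\tau$,
$$b_k(\rho_y(\tau))=\tau\cos\ph-2G(a,k)\leq(\tau-r)\cos\ph .$$
By (B1), the convex function $b_k\circ\rho_y$ has only the slopes $-\cos\ph$, $0$ and $\cos\ph$. It is therefore nonpositive until its last slope begins, and is given by the displayed formula afterwards.

(2) Let $e=\delta(y,y')$, and assume that $e<t$. Let $z$ be the point common to $Q(o,\{l,y\})$ and $Q(o,\{l,y'\})$ with $b_l(z)=-t\cos\ph$ and $d(o_l,\pi_lz)=e\sin\ph$. The broken line from $\rho_y(t)$ through $z$ to $\rho_{y'}(t)$ projects isometrically to a geodesic of $T_l$, and so is a geodesic. Hence $b_k(z)\leq E$ by convexity.

The segment from $\rho_l(t\cos\ph)$ to $z$ has length $e\sin\ph$. Its direction makes an angle $3\ph$ with $l$, and so has the type of $y$. By (B1), $b_k$ changes along it at rate at most $\cos\ph$. As $\sin\ph=\frac12$, we obtain $E\geq\frac12(t-e)\cos\ph-E$.
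\end{proof}

\begin{prop}\label{prop:second}
Let $n=6$. Outside a rare set, each vertex with a $(2,t)$-displaced neighbour lies in $F_{ct}$.
\end{prop}

\begin{proof}
Let $y\in N(l)$, and let $y,m,y^*$ be a walk with $\delta(y^*,\theta y)\geq t$. Let $m^-\in N(y)$ correspond to $m\in N(y^*)$. If $\delta(y,y^*)\geq s$ then $\delta(y,\theta y)\geq s$. If $\delta(m,m^-)\geq s$ then $\delta(m,\theta m)\geq s/2$. In either case $l\in F_{s/2}$. Call $y$ \textit{good} if it has such a walk with
\begin{equation}\label{eq:good}
\delta(y,y^*)<s\quad\text{and}\quad\delta(m,m^-)<s.
\end{equation}
We must bound the measure of the set $\cL$ of vertices with a good neighbour.

Let $Y$ be the set of vertices $y_1$ that have a common neighbour with a good vertex $y$ and satisfy $\delta(y,y_1)\geq t$. With $\kappa$ the exponent in~\eqref{eq:ahlfors} for the type of $l$, we have
\begin{equation}\label{eq:lower}
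\nu(Y)\geq K^{-1}e^{-\kappa t}\nu(\cL).
\end{equation}
Each $y_1\in Y$ has two properties.

\smallskip
\begin{compactenum}[(a)]
\item There is a walk $y_1,m_1,y_1^*$ with $\delta(y_1^*,\theta y_1)\geq ct$ that satisfies~\eqref{eq:good}.
\item $b_k(\rho_{y_1}(t))\leq2R$ for all $k\in N(\theta y_1)$.
\end{compactenum}
\smallskip

For (a), copy the walk $y,m,y^*$ using Lemma~\ref{lem:approx}(3). By Lemma~\ref{lem:approx}(2), the vertices $y_1,m_1,y_1^*,m_1^-$ are $\delta$-close to $y,m,y^*,m^-$ to depth $ct$, so~\eqref{eq:good} persists.

For (b), put $r=t-2R$. By~\eqref{eq:lip} we have $\rho_{\theta y_1}(r)=\rho_{\theta y}(r)=\rho_{y^*}(r)$. At this point $b_k=-r\cos\ph$, while $b_a\leq0$ for all $a\in N(y)$ by~\eqref{eq:slope}. So Lemma~\ref{lem:sharp}(1) gives $b_k(\rho_{y_1}(r))=b_k(\rho_y(r))\leq0$, and (b) follows.

Let $\cL_1$ be the set of vertices $l_1$ that have a neighbour $y_1\in Y$, with a walk as in (a), such that
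$$20s\leq\delta(l_1,m_1)\leq21s.$$
For such $l_1$, let $k^*\in N(y_1^*)$ correspond to $l_1$. We have $\delta(l_1,m_1^-)<s$, and so by~\eqref{eq:corr} the path
\begin{equation}\label{eq:path}
l_1,\ y_1,\ m_1,\ y_1^*,\ k^*
\end{equation}
has its first corner in $[20s,21s]$, its second less than $s$, and its third at most~$2s$.

\smallskip
\noindent\textit{Claim 1: $\nu(\cL_1)\leq Ke^{Ks-ct}$.} Choose $x\in N(l_1)$ with $\delta(x,y_1)\leq s$. These $x$ form a set of $\nu_{l_1}$-measure at least $\frac12$. Extend~\eqref{eq:path} by $x$ and by a corresponding $x^*\in N(k^*)$. The new last corner is at most $2s$. Hence $S\geq10s-s-2s$, and $(x,l_1)$ is $(21s,ct)$-unbalanced. Now apply Lemma~\ref{lem:unbalanced}.

\smallskip
\noindent\textit{Claim 2: if $l_1\in\cL_1$ then $Y\cap N(l_1)$ lies in a ball of depth $t-Ks$.} Extend~\eqref{eq:path} to a path of length $7$ whose new corners are zero. By Lemma~\ref{lem:G}, the apartment containing it passes within $Ks$ of $o$. In this apartment $b_{k^*}$ has slope $\frac12$ in the direction of $l_1$. Hence $b_{k^*}(\rho_{l_1}(\tau))\geq\tau/2-Ks$ for all $\tau$.

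Put $k=\theta l_1$. Since $b_k=b_{k^*}$ on $B(o,ct)$, the same inequality holds for $b_k$ when $\tau\leq ct$. The convex function $b_k\circ\rho_{l_1}$ thus has positive slope at $\tau=ct$, and by (B1) this slope is at least $\frac12$. So the inequality holds for $b_k$ and all $\tau$. The claim now follows from (b) and Lemma~\ref{lem:sharp}(2).

\smallskip
Finally, consider the measure of the set of chambers $\{y_1,l_1\}$ with $y_1\in Y$ and $l_1\in\cL_1$. Conditioning on $y_1$ shows that it is at least $e^{-Ks}\nu(Y)$. Conditioning on $l_1$ and using Claim~2 shows that it is at most $e^{Ks-\kappa t}\nu(\cL_1)$. With~\eqref{eq:lower} and Claim~1 this gives
$$\nu(\cL)\leq e^{Ks}\nu(\cL_1)\leq Ke^{Ks-ct}.\qedhere$$
\end{proof}

\subsection{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:torsion}, $F_t$ is rare for both types of vertices.

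Let $n=3$ and let $\{x,l\}$ be a chamber. For each $x$ choose a common neighbour $k$ of $x$ and $\theta x$. Lemma~\ref{lem:G}(3) gives
$$G(l,\theta x)=\tfrac34\big(\delta(l,k)+\delta(x,\theta x)\big).$$
The event $\delta(l,k)\geq t$ is rare by~\eqref{eq:ahlfors}, and the event $\delta(x,\theta x)\geq t$ is $F_t$. The same argument applies to $G(x,\theta l)$.

Let $n$ be even. By~\eqref{eq:short} it suffices to show that the $(n-2,t)$-displaced vertices of each type are rare. For $n=4$, Proposition~\ref{prop:first} places them in $F_{ct}$, up to a rare set. For $n=6$, Proposition~\ref{prop:second} shows that the vertices of either type with a $(2,t)$-displaced neighbour are rare. So the $(2,t)$-displaced vertices are themselves rare, because all their neighbours lie in a rare set. Proposition~\ref{prop:first} completes the proof.
\end{proof}

For chambers $C,D$, let $\delta(C,D)$ be the minimum of $\delta$ over the two pairs of vertices of the same type. In the next lemma the constants also depend on the direction of the ray. We use it for finitely many directions only.

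\begin{lemma}\label{lem:contract}
Let $p\in A(C^-,C)$ with $d(o,p)\leq K$, and let $p'$ lie on a ray from $p$ to an interior point of $C$. If $D$ is opposite $C^-$ and $A(C^-,D)$ passes within $r$ of $p'$, then $\delta(C,D)\geq c\,d(p,p')-K(r+1)$.
\end{lemma}

\begin{proof}
We may assume that $d(p,p')\geq Kr$. Let $z\in[p,p']$ be at distance $Kr$ from $p'$. By Lemma~\ref{lem:angle}(2), $z\in A(C^-,D)$. Since $p\in Q(z,C^-)$, it follows that $z$ lies in both $Q(p,C)$ and $Q(p,D)$. By (B3) the walls of these sectors agree for a length $c\,d(p,z)$. By Lemma~\ref{lem:angle}(1), the Busemann functions of their vertices agree up to additive constants on $B(p,c\,d(p,z))$. Now use Lemma~\ref{lem:approx}(1).
\end{proof}

We also need a theorem of Ballmann and Brin \cite[Theorem~8.9]{BB}: if $\Gamma$ acts properly and cocompactly on $X$, then every bounded subset of an apartment lies in an apartment whose stabiliser in $\Gamma$ acts cocompactly on it.

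\begin{proof}[Proof of Theorem~\ref{thm:main}]
Word length on $\Gamma$ is comparable to $|\cdot|$, up to an additive constant. Let $R\geq1$, and let $\mathcal{F}$ be the set of nontrivial elements of word length at most $2R$. It has at most $e^{KR}$ elements, and Theorem~\ref{thm:decay} applies to each of them. So there is a chamber $C$ with
\begin{equation}\label{eq:C}
G(C,\theta C)\leq KR\qquad\text{for all }\theta\in\mathcal{F}.
\end{equation}

\noindent\textit{Step 1: a finite set of translations.} For each chamber $D$, Lemma~\ref{lem:generic} provides two opposite chambers that are both opposite $D$. Opposition is an open condition. So by the theorem of Ballmann and Brin we may take them to be the attracting and repelling chambers $h^\pm$ of an element $h\in\Gamma$ that translates $A(h^-,h^+)$ in a regular direction. By compactness and Lemma~\ref{lem:G}(2), there is a finite set $H$ of such elements, independent of $R$, such that each chamber $D$ has $G(D,h^\pm)\leq K$ for some $h\in H$.

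\smallskip
\noindent\textit{Step 2: moving $h^\pm$ close to $C$.} Let $A(C^-,C)$ be an apartment containing $Q(o,C)$. Let $p'$ be the point at distance $\Lambda R$ on the ray from $o$ to the barycentre of $C$, where $\Lambda$ is a large constant. Choose $g\in\Gamma$ with $d(go,p')\leq K$, and then $h\in H$ with $G(g^{-1}C^-,h^\pm)\leq K$. The apartments $A(C^-,gh^\pm)$ pass within $K$ of $p'$, so $\delta(C,gh^\pm)\geq c\Lambda R$ by Lemma~\ref{lem:contract}.

For $\Lambda$ large enough, \eqref{eq:C} and Lemmas~\ref{lem:approx}(2) and~\ref{lem:G}(2) give $G(gh^\epsilon,\theta gh^{\epsilon'})\leq KR$ for all $\theta\in\mathcal{F}$ and all signs $\epsilon,\epsilon'$. Fix such a $\Lambda$. Then $|g|\leq KR$, and every $f\in g^{-1}\mathcal{F}g$ satisfies
$$|f|\leq KR\quad\text{and}\quad G(h^\epsilon,fh^{\epsilon'})\leq KR.$$

\noindent\textit{Step 3: ping-pong.} Let $U^\pm=\{D\mid\delta(D,h^\pm)\geq\Lambda'R\}$. For a large constant $\Lambda'$, the same two lemmas give
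\begin{equation}\label{eq:transverse}
G(h^\pm,fD)\leq KR\qquad\text{for all }D\in U^+\cup U^-\text{ and }f\in g^{-1}\mathcal{F}g.
\end{equation}
Fix $p\in A(h^-,h^+)$ nearest to $o$. For $j>0$ the apartment $A(h^-,h^jfD)=h^jA(h^-,fD)$ passes within $KR$ of $h^jp$. So Lemma~\ref{lem:contract} provides an integer $M\leq KR$ such that $h^jfD\in U^+$ for $j\geq M$. Similarly $h^jfD\in U^-$ for $j\leq-M$.

Put $\gamma=gh^Mg^{-1}$. This element has word length at most $KR$ and infinite order. Let $W$ be as in the theorem. After cyclic reduction, $W$ is a nontrivial constant, a nontrivial power of $\sx$, or a word $\theta_1\sx^{k_1}\cdots\theta_m\sx^{k_m}$ with all $\theta_i\in\mathcal{F}$ and all $k_i\neq0$. The first two cases are clear. In the third, $W(\gamma)$ is conjugate to
$$f_1h^{Mk_1}\cdots f_mh^{Mk_m},\qquad\text{where }f_i=g^{-1}\theta_ig.$$
This element maps $h^+$ to $f_1D$ for some $D\in U^+\cup U^-$. By~\eqref{eq:transverse} that chamber is opposite $h^+$. Hence $W(\gamma)\neq1$.
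\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), let $t\to\infty$ in Theorem~\ref{thm:decay}, and note that $\nu$ has full support. For (2), send $\sx$ to the element $\gamma$ that Theorem~\ref{thm:main} provides for $2R$. The first claim of (3) is immediate. By Theorem~\ref{thm:decay}, any finite subset of $\Gamma\setminus\{1\}$ maps a common chamber to opposite chambers. A cocompact lattice with this property has selfless reduced $C^*$-algebra, by \cite[Theorem~1.4]{LLV} and the discussion surrounding it.
\end{proof}

\subsection{Concluding comments}\label{sec:comments}

Hyperbolicity was used only to show that $F_t$ is rare. Propositions~\ref{prop:first} and~\ref{prop:second} hold for every automorphism $\theta$ in types $\tC$ and $\tG$. They give
$$\nu\{C\mid G(C,\theta C)\geq t\}\leq Ke^{K|\theta|-ct}+K\nu(F_{ct})+K\nu(F'_{ct}),$$
where $F_t$ and $F_t'$ are the sets of Section~\ref{sec:fixed} for the two types of vertices. This is the quantitative counterpart of the results of \cite{TTVM,PTM} recalled in the introduction. Some hypothesis on torsion is needed in Theorem~\ref{thm:main}, as the example of $\mathsf{Sp}_4$ shows (see \cite[\S1.1]{LLV}).

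Theorem~\ref{thm:main} is optimal as a statement about all words with short coefficients at once. For a single word of length $R$ it gives a non-solution of length $O(R)$. For the groups studied in \cite{AG,BS} there is one of length $O(\log R)$, and we do not know whether this holds for all exotic lattices.

\begin{thebibliography}{99}

\bibitem{AB} P.~Abramenko and K.~Brown. \textit{Buildings: Theory and Applications}. Springer, 2008.

\bibitem{AGKP} T.~Amrutam, D.~Gao, S.~Kunnawalkam Elayavalli and G.~Patchell. Strict comparison in reduced group $C^*$-algebras. \textit{Invent. Math.}, 2025.

\bibitem{AG} N.~Avni and T.~Gelander. Mixed identities in linear groups: effective version. Preprint, 2025.

\bibitem{BCL} U.~Bader, P.-E.~Caprace and J.~L\'ecureux. On the linearity of lattices in affine buildings and ergodicity of the singular Cartan flow. \textit{J. Amer. Math. Soc.} 32, 2019.

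\bibitem{BB} W.~Ballmann and M.~Brin. Orbihedra of nonpositive curvature. \textit{Publ. Math. IH\'ES} 82, 1995.

\bibitem{Br} H.~Bradford. Quantifying lawlessness in finitely generated groups. \textit{J. Group Theory} 27, 2024.

\bibitem{BS} H.~Bradford and A.~Sisto. Non-solutions to mixed equations in acylindrically hyperbolic groups coming from random walks. 2026.

\bibitem{BH} M.~Bridson and A.~Haefliger. \textit{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{LLV} C.~Le Bars, E.~Leibtag and I.~Vigdorovich. Selflessness, MIF and opposition in groups acting on exotic buildings. arXiv:2609.17129, 2026.

\bibitem{Pk} J.~Parkinson. Spherical harmonic analysis on affine buildings. \textit{Math. Z.} 253, 2006.

\bibitem{PTM} J.~Parkinson, B.~Temmermans and H.~Van Maldeghem. The combinatorics of automorphisms and opposition in generalised polygons. \textit{Ann. Comb.} 19, 2015.

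\bibitem{Par} A.~Parreau. Immeubles affines: construction par les normes et \'etude des isom\'etries. \textit{Contemp. Math.} 262, 2000.

\bibitem{RT} B.~R\'emy and B.~Trojan. Martin compactifications of affine buildings. arXiv:2105.14807.

\bibitem{Rou} G.~Rousseau. Exercices m\'etriques immobiliers. \textit{Indag. Math.} 12, 2001.

\bibitem{SVM} K.~Struyve and H.~Van Maldeghem. Generalized polygons with non-discrete valuation defined by two-dimensional affine $\mathbb{R}$-buildings. \textit{Adv. Math.} 222, 2009.

\bibitem{TTVM} B.~Temmermans, J.~A.~Thas and H.~Van Maldeghem. Domesticity in generalized quadrangles. \textit{Ann. Comb.} 16, 2012.

\bibitem{TW} T.~Titz Mite and S.~Witzel. Non-residually finite $\tilde C_2$-lattices. Preprint, 2025.

\bibitem{Vig} I.~Vigdorovich. Structural properties of reduced $C^*$-algebras associated with higher-rank lattices. Preprint, 2025.

\end{thebibliography}

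\end{document}
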